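# A finitely presented group whose asymptotic cones have the largest possible number of fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druţu and Sapir constructed an infinitely presented group whose asymptotic cones have continuum many different fundamental groups. We construct a finitely presented group with this property, which solves a problem of Sapir. Its cones have exactly $2^{\aleph_0}$ pairwise non-isomorphic fundamental groups if the Continuum Hypothesis holds, and exactly $2^{2^{\aleph_0}}$ if it fails. Both numbers are the largest possible. We also prove that an asymptotic cone of a free product with a lattice in Sol is determined, among all such cones and up to homeomorphism, by its fundamental group.

## 1. Introduction

Write $\mathrm{Con}^\omega(G,d)$ for the asymptotic cone of a finitely generated group $G$ with respect to a non-principal ultrafilter $\omega$ on $\mathbb N$ and scaling constants $d=(d_n)$. Write CH for the Continuum Hypothesis. Gromov asked how many different cones a finitely generated, or finitely presented, group can have.

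### Previous results

To my knowledge, the best previous results are the following.

* Druţu and Sapir [DS, Theorem 1.5] constructed a finitely generated group whose cones have $2^{\aleph_0}$ pairwise non-isomorphic fundamental groups. It is not finitely presented.
* Kramer, Shelah, Tent and Thomas [KSTT] proved that, under CH, a finitely generated group has at most $2^{\aleph_0}$ cones. They also proved that a uniform lattice in $\mathrm{SL}_3(\mathbb R)$ has $2^{2^{\aleph_0}}$ cones up to homeomorphism if CH fails, but only one if CH holds. These cones are all contractible.
* Without set-theoretic assumptions, Olshanskii and Sapir [OS2] constructed a finitely presented group with two cones whose fundamental groups differ.
* Also without such assumptions, Osin and Ould Houcine [OO] constructed a finitely presented group with a countably infinite family of pairwise non-homeomorphic cones.

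Sapir [Sa, Problem 2.1] asked whether, assuming CH, some finitely presented group has continuum many asymptotic cones.

### New results

**Theorem A.** *There is a finitely presented group $G$ for which the number of isomorphism types of the groups $\pi_1\mathrm{Con}^\omega(G,d)$ is*
$$2^{\aleph_0}\ \text{ if CH holds},\qquad 2^{2^{\aleph_0}}\ \text{ if CH fails}.$$
*The cones with $d_n=n$ already realize this number. In either case no finitely generated group has more cones, even up to isometry for a fixed word metric.*

This strengthens [DS, Theorem 1.5] in two ways: the group is finitely presented, and the count is optimal whether or not CH holds. It also answers Sapir's question.

The passage from homeomorphism types to fundamental groups rests on the following theorem. Let $W=\mathbb Z^2\rtimes\mathbb Z$, where the generator acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This is a uniform lattice in the Lie group Sol.

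**Theorem B.** *Let $A,A'$ be finitely generated groups, and let $X,X'$ be any asymptotic cones of $A*W$ and $A'*W$. If $\pi_1X$ and $\pi_1X'$ are isomorphic as abstract groups, then $X$ and $X'$ are homeomorphic.*

Theorem B follows from a purely topological result. Call a space $X$ **perforated** if, for every nonempty open $U\subset X$, there are a loop $\gamma$ in $U$ and a continuous map $f:X\to\mathbb R/\mathbb Z$ vanishing outside $U$ with $\deg(f\circ\gamma)\ne0$.

**Theorem C.** *Two connected, locally path-connected, perforated, complete metric spaces with isomorphic fundamental groups are homeomorphic.*

### Method and credit

We use Olshanskii's theorem on length functions to embed $\mathbb Z$ in a finitely presented group so that its rescaled limits are products of solenoids with a line. We then form a double in whose cones these limits can be recognized topologically. Finally we take a free product with $W$ and a higher-rank lattice. No information about the cones of Olshanskii's group is needed.

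Erschler and Osin [EO, §6] suggested using embeddings into finitely presented groups for this type of problem. Finite limits of central subgroups were used as separating sets in [OOS] and [OO].

The idea of recovering a wild space from its fundamental group is due to Eda [E1], who treated one-dimensional spaces; see also [CE] and [E3]. Theorem C makes no assumption on dimension or separability, which is essential for our application. Its main input is a theorem of Eda [E2]. The loops that we use in Sol go back to Burillo [Bu].

## 2. Conventions and quoted results

Asymptotic cones of finitely generated groups are complete, geodesic and homogeneous. Quasi-isometries induce bi-Lipschitz homeomorphisms of cones, and the cone of a direct product is the product of the cones.

We write $[x_n]$ for the point of a cone represented by $(x_n)$. For subsets $A_n$, we write $\lim A_n$ for the closed set of points $[x_n]$ with $x_n\in A_n$. Open balls are denoted by $N(x,r)$. A metric space is *proper* if its closed balls are compact. A group is *wide* if none of its cones has a cut-point.

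We use the following published results.

**(Q1)** (Olshanskii [Ol]; see also [OS1, §1.3].) Let $\ell:\mathbb Z\to\mathbb Z_{\ge0}$ be computable, symmetric and subadditive, and let it vanish exactly at $0$. Suppose there is a constant $c$ with $\#\{m:\ell(m)\le r\}\le c^r$ for all $r\in\mathbb N$. Then there are a finitely presented group $H$, an element $z\in H$ and $K\geq 1$ such that
$$K^{-1}\ell(m)\le |z^m|_H\le K\ell(m)\quad\text{for all }m\in\mathbb Z.$$

**(Q2)** (Eda [E2, Theorem 1.3].) Let $\mathbb E$ be the Hawaiian earring, with circles $c_1,c_2,\dots$. Let $\varphi:\pi_1\mathbb E\to *_{j\in J}G_j$ be a homomorphism to an arbitrary free product. Then, for some $n$, the image of the subgroup $\pi_1(\bigcup_{i\ge n}c_i)$ lies in a conjugate of one factor $G_j$.

**(Q3)** (Druţu–Sapir [DS, Theorem 1.11, Lemmas 2.6, 2.8, 2.20, Proposition 2.16].) A cone $X$ of a free product of finitely many finitely generated groups is tree-graded. Its pieces are the nonempty limits of sequences of cosets of the factors. They are therefore copies of the cones of the factors, with the same $\omega$ and $d$.

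For each piece $P$, the nearest-point projection $X\to P$ is well defined and $1$-Lipschitz, and it is locally constant on $X\setminus P$. A homeomorphism between tree-graded spaces whose pieces have no cut-points maps pieces onto pieces.

**(Q4)** ([KSTT, Theorem 1.1].) If CH fails, a uniform lattice $\Lambda<\mathrm{SL}_3(\mathbb R)$ has $2^{2^{\aleph_0}}$ pairwise non-homeomorphic cones $\mathrm{Con}^\omega(\Lambda,(n))$.

## 3. A length function on $\mathbb Z$ with solenoidal limits

Let $\|t\|$ be the distance from $t$ to the nearest integer. For a nonempty set $I$ of primes, put
$$\Sigma_I=\{(\theta_p)\in(\mathbb R/\mathbb Z)^I:\ p\theta_p=q\theta_q\text{ for all }p,q\in I\}.$$
This is a compact group. Its topology is induced by the norm $\sup_{p\in I}\|\theta_p\|/p$.

**Lemma 3.1.** *If $\Sigma_I\times\mathbb R^2$ and $\Sigma_J\times\mathbb R^2$ are homeomorphic, then $I\triangle J$ is finite.*

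*Proof.* Let $F\subset I$ be finite and nonempty, with product $n$. By the Chinese remainder theorem, $t\mapsto(t/p)_{p\in F}$ identifies $\mathbb R/n\mathbb Z$ with $\Sigma_F$. The space $\Sigma_I$ is the inverse limit of these circles. Homotopy invariance and continuity of Čech cohomology give
$$\check H^1(\Sigma_I\times\mathbb R^2;\mathbb Z)\cong Q_I:=\langle 1/p:p\in I\rangle\le\mathbb Q.$$
Let $a/b\in Q_I$ be nonzero. A prime $p\nmid ab$ divides $a/b$ in $Q_I$ exactly when $p\in I$. So the abstract group $Q_I$ determines $I$ up to a finite set. ∎

In this section let $d_k=2^{2^k}$, so that $d_{k+1}=d_k^2$. For $k\ge2$ and $m\in\mathbb Z$, define
$$\nu_k(m)=\max\Big\{\frac{|m|}{d_k^3},\ \max_{p\mid k}\frac1p\Big\|\frac{m}{p\,d_k^2}\Big\|\Big\},\qquad \lambda_k(m)=d_k\min\{\nu_k(m),k\},$$
where $p$ ranges over primes. Then put
$$\ell(m)=\Big\lceil\max\Big\{\log_2(1+|m|),\ \sup_{k\ge2}\lambda_k(m)\Big\}\Big\rceil .$$
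We have
$$|m|/d_k^3\le\nu_k(m)\le|m|/d_k^2,\qquad \lambda_k(m)\le |m|/d_k. \tag{1}$$

All these functions are symmetric and subadditive. For $m\neq0$, the terms $\lambda_k(m)$ with $d_k\ge|m|$ are at most $1$ and can be omitted from the definition of $\ell(m)$. Hence $\ell$ is finite and computable. The logarithmic term shows that $\ell$ vanishes only at $0$ and that $\#\{\ell\le r\}\le2^{r+1}-1\le3^r$. Thus (Q1) applies to $\ell$.

For an infinite set of primes $I=\{p_1<p_2<\cdots\}$, choose a non-principal ultrafilter $\omega_I$ containing the set $\{p_1p_2\cdots p_n:n\ge1\}$. A prime divides $\omega_I$-almost every $k$ if and only if it belongs to $I$.

**Lemma 3.2.** *Give $\mathbb Z$ the metric $\ell(m-m')$. Its asymptotic cone with respect to $\omega_I$ and $(d_k)$ is isometric to $\Sigma_I\times\mathbb R$ with the maximum metric.*

*Proof.* Write $\omega=\omega_I$. For $j<k$ we have $\lambda_j(m)\le kd_{k-1}$. For $j>k$, (1) gives
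$$\lambda_j(m)\le |m|/d_j\le |m|/d_k^2\le d_k\nu_k(m).$$
If $\nu_k(m)\le k$, then $|m|\le kd_k^3$, and therefore
$$d_k\nu_k(m)\le\ell(m)\le d_k\nu_k(m)+kd_{k-1}+\log_2(1+kd_k^3)+1.$$
The error term is $o(d_k)$, uniformly in $m$. If instead $\nu_k(m)>k$, then $\ell(m)\ge kd_k$. So for every integer sequence $(m_k)$,
$$\lim_\omega \ell(m_k)/d_k=\lim_\omega\nu_k(m_k)\quad\text{in }[0,\infty]. \tag{2}$$

On the group of sequences for which this limit is finite, define
$$\Phi((m_k))=\Big(\big(\lim_\omega \big(\tfrac{m_k}{p\,d_k^2}\bmod 1\big)\big)_{p\in I},\ \lim_\omega\tfrac{m_k}{d_k^3}\Big)\in\Sigma_I\times\mathbb R .$$
This is a homomorphism, and the norm of $\Phi((m_k))$ equals $\lim_\omega\nu_k(m_k)$. Indeed, for any $P$, the primes $p>P$ contribute at most $1/P$ to either quantity. The primes $p\le P$ dividing $k$ are, for $\omega$-almost every $k$, exactly the primes $p\le P$ in $I$. By (2), $\Phi$ induces an isometric embedding of the cone.

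To prove surjectivity, let $((\theta_p),s)\in\Sigma_I\times\mathbb R$. Let $\tau\in[0,1)$ represent the common value $p\theta_p$. Then $\theta_p=(\tau+a_p)/p \bmod 1$ for some integers $a_p$. Choose an integer $0\le b_k<k$ with $b_k\equiv a_p\pmod p$ for every $p\in I$ dividing $k$, and put
$$m_k=\big\lfloor d_k^2\big(\tau+b_k+k\lfloor sd_k/k\rfloor\big)\big\rfloor.$$
Then $m_k/d_k^3\to s$. If $p\in I$ divides $k$, then $m_k/(pd_k^2)$ is within $d_k^{-2}$ of $\theta_p$ modulo $1$. Hence $\Phi((m_k))=((\theta_p),s)$. ∎

## 4. Recognizing the amalgamated subgroup in the cone of a double

Call a nonempty metric space $Z$ **thick** if, for every separable $S\subset Z$, the set $Z\setminus S$ is connected and dense in $Z$. This is a topological property, and a thick space is not separable.

**Lemma 4.1.** *For every finitely generated group $B_1$, all cones of $B_1\times F_2\times F_2$ are thick.*

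*Proof.* Such a cone has the form $Z=Y\times T\times T$. Here $Y$ is connected, and $T$ is an $\mathbb R$-tree with continuum many branches at every point [DP]. In particular, no nonempty open subset of $T$ is separable.

Let $S\subset Z$ be separable, and let $S_1,S_2$ be its projections to the two copies of $T$. They are separable, so their complements are dense. Let $\Omega$ be the union of the sets
$$Y\times\{a\}\times T\quad(a\notin S_1),\qquad Y\times T\times\{b\}\quad(b\notin S_2).$$
Each of these sets is connected, and each set of the first kind meets each set of the second kind. So $\Omega$ is connected and dense. Since $\Omega\subset Z\setminus S$, the same is true of $Z\setminus S$. ∎

**Proposition 4.2.** *Let $B$ be a finitely generated group all of whose cones are thick, and let $C\le B$. Let $D=B*_C\bar B$ be the double of $B$ along $C$. Suppose that*
$$L=\lim C\subset\mathrm{Con}^\omega(B,d)\quad\text{and}\quad L'=\lim C\subset\mathrm{Con}^{\omega'}(B,d')$$
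*are proper. If $\mathrm{Con}^\omega(D,d)$ and $\mathrm{Con}^{\omega'}(D,d')$ are homeomorphic, then so are $L$ and $L'$.*

*Proof.* We describe $L$ in terms of the topology of $X=\mathrm{Con}^\omega(D,d)$.

Generate $D$ by a finite generating set of $B$ together with its copy in $\bar B$. The retractions of $D$ onto $B$ and $\bar B$ are $1$-Lipschitz, so both subgroups are isometrically embedded.

Let $\mathcal T$ be the Bass–Serre tree. Its vertices are the cosets $gB$ and $g\bar B$, and its edges are the cosets $gC$. A *vertex limit* is a nonempty set $\lim v_n\subset X$, where the $v_n$ are vertices regarded as subsets of $D$. *Edge limits* are defined in the same way.

Left translation shows that each vertex limit is isometric to $\mathrm{Con}^\omega(B,d)$, and so is thick. It also shows that each edge limit, with any base point, is isometric to the pointed space $(L,[1])$. In particular, edge limits are proper and separable.

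*Step 1: edge limits separate.* An edge $e$ divides $\mathcal T$ into two half-trees. Let $D^+(e)$ and $D^-(e)$ be the unions of the vertex cosets in these half-trees. An element $g$ belongs to exactly two vertex cosets, namely the endpoints of $gC$. Therefore
$$D^+(e)\cup D^-(e)=D,\qquad D^+(e)\cap D^-(e)=e.$$
The two ends of any edge of the Cayley graph lie in a common vertex coset. Hence every edge path from $D^+(e)$ to $D^-(e)$ meets the coset $e$.

For a sequence of edges $e_n$, put $X^\pm=\lim D^\pm(e_n)$. These closed sets cover $X$, and
$$X^+\cap X^-=\lim e_n. \tag{3}$$
Indeed, if $[x_n^+]=[x_n^-]$ with $x_n^\pm\in D^\pm(e_n)$, then geodesics from $x_n^+$ to $x_n^-$ meet $e_n$, and their rescaled lengths have $\omega$-limit $0$.

Every thick $Z\subset X$ lies in $X^+$ or in $X^-$. To see this, note that $Z\setminus\lim e_n$ is connected, so by (3) it lies in one of these two closed sets, and it is dense in $Z$.

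*Step 2: every thick $Z\subset X$ lies in a vertex limit.* Since $Z$ is not separable, some bounded subset of $Z$ is not totally bounded. So for some $\varepsilon,R>0$ there are infinitely many points of $Z$ with pairwise distances in $[\varepsilon,R]$. Since $L$ is proper, there is an $M$ such that no edge limit contains $M+1$ points with pairwise distances in $[\varepsilon,R]$.

Choose $2M+1$ of these points of $Z$, say $x^i=[x_n^i]$. Let $v_n$ be a vertex of $\mathcal T$ minimizing the sum of the distances to the $2M+1$ vertices $x_n^iB$. Each component of $\mathcal T\setminus\{v_n\}$ contains at most $M$ of these vertices, counted with multiplicity. Otherwise, moving one step into that component would reduce the sum.

Let $y=[y_n]\in Z$. We show that $y\in\lim v_n$. This is clear if $y_nB=v_n$ for $\omega$-almost all $n$. Otherwise, let $e_n$ be the edge at $v_n$ pointing towards $y_nB$. Label its sides so that $y_nB$ is on the positive side. Then $y\in X^+$.

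For almost every $n$, at least $M+1$ of the elements $x_n^i$ lie in $D^-(e_n)$. There are only finitely many sets of indices, so at least $M+1$ of the points $x^i$ lie in $X^-$. By (3) and the choice of $M$, they cannot all lie in $X^+$. Step 1 therefore gives $Z\subset X^-$. Hence
$$y\in X^+\cap X^-=\lim e_n\subset\lim v_n .$$

*Step 3: the vertex limits are exactly the maximal thick subsets of $X$.* If $v_n\ne v_n'$ for almost all $n$, choose an edge $e_n$ separating them. By (3),
$$\lim v_n\cap\lim v_n'\subset\lim e_n. \tag{4}$$
This intersection is separable, so neither vertex limit contains the other. The claim now follows from Step 2.

*Step 4: recognizing edge limits.* Let $\mathcal E$ be the family of nonempty intersections of two distinct maximal thick subsets of $X$. By (4), each member of $\mathcal E$ lies in an edge limit. Each edge limit $\lim e_n$ belongs to $\mathcal E$, because (4) is an equality when $v_n,v_n'$ are the endpoints of $e_n$.

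No edge limit properly contains another. Indeed, suppose $E_1\subset E_2$ are edge limits and $x\in E_1$. For each $r$, the closed $r$-balls about $x$ in $E_1$ and $E_2$ are isometric compact spaces, one contained in the other. An isometric self-embedding of a compact metric space is surjective, so these balls coincide.

Thus the edge limits are exactly the maximal members of $\mathcal E$. This description is preserved by homeomorphisms. ∎

**Theorem 4.3.** *There is a finitely presented wide group $D$ with at least $2^{\aleph_0}$ pairwise non-homeomorphic cones of the form $\mathrm{Con}^\omega(D,(n))$.*

*Proof.* Let $H$ and $z$ be given by (Q1) for the function $\ell$ of Section 3. Put
$$B_0=H\times F_2\times F_2,\qquad B=B_0\times\mathbb Z,\qquad C=\langle z\rangle\times\mathbb Z,\qquad D=B*_C\bar B.$$
The group $D$ is finitely presented, since $B$ is finitely presented and $C$ is finitely generated. Also $D\cong(B_0*_{\langle z\rangle}\bar B_0)\times\mathbb Z$. Each cone of $D$ is therefore the product of $\mathbb R$ with an unbounded geodesic space, and has no cut-point.

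Take $d_k=2^{2^k}$ and $\omega=\omega_I$. By Lemma 3.2, the limit of $C$ in the cone of $B$ is bi-Lipschitz equivalent to $\Sigma_I\times\mathbb R^2$, and so is proper. By Lemma 4.1, Proposition 4.2 and Lemma 3.1, the cones $\mathrm{Con}^{\omega_I}(D,d)$ and $\mathrm{Con}^{\omega_J}(D,d)$ can be homeomorphic only if $I\triangle J$ is finite. There are $2^{\aleph_0}$ infinite sets of primes modulo finite differences.

Finally, the map $k\mapsto d_k$ is injective. So $\mathrm{Con}^{\omega}(D,d)$ is isometric to $\mathrm{Con}^{\mu}(D,(n))$, where $\mu$ is the image of $\omega$ under this map. ∎

This already answers Sapir's question. We now turn to fundamental groups.

## 5. Proof of Theorem C

Throughout this section, $X$ and $Y$ are nonempty, connected, locally path-connected, perforated, complete metric spaces.

### Characters and small loops

A *character* is a homomorphism $\pi_1X\to\mathbb Z$. Characters can be evaluated on unbased loops. A set $\mathcal J$ of characters *detects* a loop $\gamma$ if $\chi(\gamma)\ne0$ for some $\chi\in\mathcal J$. Put
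$$w_X(\mathcal J)=\{x\in X:\text{ every neighbourhood of $x$ contains a loop detected by }\mathcal J\}.$$
Then $w_X(\mathcal J\cup\mathcal K)=w_X(\mathcal J)\cup w_X(\mathcal K)$.

For open $U\subset X$, let $\mathcal C_X(U)$ be the set of characters $\gamma\mapsto\deg(f\circ\gamma)$, where $f:X\to\mathbb R/\mathbb Z$ is continuous and vanishes outside $U$. This set increases with $U$. Since $X$ is perforated,
$$U\subset w_X(\mathcal C_X(U))\subset\overline U. \tag{5}$$

We say that loops $\gamma_n$ *converge to* $x$ if every neighbourhood of $x$ contains all but finitely many of them.

**Lemma 5.1.** *Let $\theta:\pi_1(X,x_0)\to *_jG_j$ be a homomorphism, and let the loops $\gamma_n$ converge to $x$.*

1. *If the $\gamma_n$ are based at $x$ and $p$ is a path from $x_0$ to $x$, then a single conjugate of a single factor contains $\theta[p\gamma_np^{-1}]$ for all large $n$.*
2. *In general, there is an index $j_0$ such that the conjugacy class determined by $\theta(\gamma_n)$ meets $G_{j_0}$ for all large $n$.*

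*Proof.* In the first case, the loops define a continuous map $\mathbb E\to X$, and (Q2) applies. In the second, local path-connectedness lets us join $x$ to $\gamma_n$ by paths whose diameters tend to $0$. This reduces the claim to the first case. ∎

### Homomorphisms to free products

A *path homomorphism* from $X$ to a group $Q$ assigns an element of $Q$ to each path in $X$. It is required to depend only on the homotopy class relative to the endpoints, and to turn concatenation into multiplication. It restricts to a homomorphism on $\pi_1(X,x_0)$.

A continuous map $f:X\to\mathbb R/\mathbb Z$ gives a path homomorphism to $\mathbb Z$:
$$\hat f(\alpha)=\lfloor u(1)\rfloor-\lfloor u(0)\rfloor,$$
where $u:[0,1]\to\mathbb R$ is any lift of $f\circ\alpha$. On loops, $\hat f$ is the degree. It vanishes on paths along which $f$ is constant.

**Lemma 5.2.** *Let $(O_j)$ be an open cover of $X$, and let $\theta_j$ be path homomorphisms from $X$ to groups $Q_j$. Suppose that $\theta_j$ is trivial on all paths in $O_i$ whenever $i\ne j$. Then there is a path homomorphism $\theta$ to $*_jQ_j$ whose projection to each $Q_j$ is $\theta_j$.*

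*Proof.* This is the groupoid form of van Kampen's theorem. Assign the element $\theta_j(\alpha)$ to a path $\alpha$ in $O_j$. This is unambiguous, because a path in $O_i\cap O_j$ with $i\neq j$ receives the identity in both ways.

For a general path, subdivide it into such paths and multiply. Passing to common refinements shows independence of the subdivision. Subdividing a homotopy into squares, each mapped into some $O_j$, shows homotopy invariance. The projection of $\theta$ to $Q_j$ agrees with $\theta_j$ on paths in each $O_i$, and hence on all paths. ∎

The next lemma is a variant of Eda's atomic property [E2, Theorem 1.4].

**Lemma 5.3.** *Let $\theta:\pi_1(X,x_0)\to G_1*G_2$ be a homomorphism. Suppose that every nonempty open set contains a loop not killed by $\theta$. Then the image of $\theta$ lies in a conjugate of $G_1$ or of $G_2$.*

*Proof.* Let $\pi_1(X,x_0)$ act through $\theta$ on the Bass–Serre tree of $G_1*G_2$. Edge stabilizers in $G_1*G_2$ are trivial, so an element outside $\ker\theta$ fixes at most one vertex. It follows that a subgroup with no fixed vertex contains two elements, possibly equal, with no common fixed vertex.

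For a path $p$ from $x_0$ to $x$ and an open neighbourhood $U$ of $x$, consider the subgroup
$$\Pi(p,U)=\{[p\gamma p^{-1}]:\gamma\text{ is a loop in $U$ based at }x\}.$$
For small $U$, this subgroup fixes a vertex. Otherwise each $\Pi(p,N(x,1/n))$ contains two elements with no common fixed vertex. Listing the corresponding loops in a single sequence contradicts Lemma 5.1(1).

By the hypothesis and local path-connectedness, $\theta(\Pi(p,U))\ne1$ for every $U$. So the fixed vertex is unique and independent of the small neighbourhood $U$. Call it $v(p)$. It depends only on the homotopy class of $p$.

If $q$ is a path starting at $x$ and contained in such a $U$, then $\Pi(pq,U)=\Pi(p,U)$. Hence $v(pq)=v(p)$. For any path $p$ starting at $x_0$, the function $t\mapsto v(p|_{[0,t]})$ is therefore locally constant. So $v(p)=v_0$, where $v_0$ is the vertex associated with the constant path.

If $p$ is a loop, the definition gives $v(p)=[p]\cdot v_0$. Thus the whole group fixes $v_0$. ∎

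### Comparing the two spaces

Now fix an isomorphism $\pi_1X\cong\pi_1Y$, and use it to identify both groups with one group $\Pi$. A character of $\Pi$ can then be evaluated on loops in either space. Everything below also holds with $X$ and $Y$ interchanged.

**Lemma 5.4.** *For any set $\mathcal J$ of characters, $w_Y(\mathcal J)=Y$ implies $w_X(\mathcal J)=X$.*

*Proof.* Let $\chi:\Pi\to Q=\mathbb Z^{\mathcal J}$ be the product of the characters in $\mathcal J$. It is nontrivial. Suppose $w_X(\mathcal J)\neq X$. Then $\chi$ kills all loops in some nonempty path-connected open set $U\subset X$.

Choose a path $p_x$ from $x_0$ to each $x\in X$. For $x\in U$, let it consist of one fixed path ending in $U$, followed by a path inside $U$. Then
$$\hat\chi(\alpha)=\chi[p_{\alpha(0)}\,\alpha\,p_{\alpha(1)}^{-1}]$$
is a path homomorphism that extends $\chi$ and is trivial on paths in $U$.

Choose a nonempty open set $V$ with $\overline V\subset U$. Since $X$ is perforated, there is a continuous $f:X\to\mathbb R/\mathbb Z$ that vanishes outside $V$ and has nonzero degree on some loop. Apply Lemma 5.2 with
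$$O_1=X\setminus\overline V,\quad \theta_1=\hat\chi,\qquad O_2=U,\quad\theta_2=\hat f.$$
We obtain a homomorphism $\theta:\Pi\to Q*\mathbb Z$. Its projection to $Q$ is $\chi$, and its projection to $\mathbb Z$ is nontrivial. Since both projections are nontrivial, its image is not contained in a conjugate of either factor.

On the other hand, every nonempty open subset of $Y$ contains a loop not killed by $\chi$, and hence not killed by $\theta$. This contradicts Lemma 5.3 applied to $Y$. ∎

A family of sets is *discrete* if every point has a neighbourhood meeting at most one of its members.

**Lemma 5.5.** *Let $(V_j)$ be a nonempty discrete family of open subsets of $Y$. Let $\gamma_n$ be loops in $X$ converging to a point. Then there are $j_0$ and $n_0$ such that $\mathcal C_Y(V_j)$ does not detect $\gamma_n$ whenever $j\ne j_0$ and $n\ge n_0$.*

*Proof.* Let $\theta_j$ be the product of the path homomorphisms $\hat f$, over all continuous $f:Y\to\mathbb R/\mathbb Z$ vanishing outside $V_j$. It takes values in a product $Q_j$ of copies of $\mathbb Z$.

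By discreteness, the open sets $O_j=Y\setminus\overline{\bigcup_{i\ne j}V_i}$ cover $Y$. For $i\ne j$, the set $O_i$ misses $V_j$, so $\theta_j$ is trivial on paths in $O_i$. Lemma 5.2 gives $\theta:\Pi\to *_jQ_j$ with projections $\theta_j$.

By Lemma 5.1(2), applied in $X$, there is $j_0$ such that $\theta(\gamma_n)$ is conjugate into $Q_{j_0}$ for all large $n$. Its projections to all other factors are then trivial. ∎

### Construction of the homeomorphism

For $x\in X$ and $y\in Y$, write $x\rightsquigarrow y$ if $x\in w_X(\mathcal C_Y(V))$ for every open neighbourhood $V$ of $y$.

**(a)** *If $x\rightsquigarrow y$ and $x\in w_X(\mathcal C_Y(V))$ for an open set $V$, then $y\in\overline V$.*

Otherwise, choose an open $V'\ni y$ with $\overline{V'}\cap\overline V=\emptyset$. There are loops converging to $x$ that are detected alternately by $\mathcal C_Y(V)$ and by $\mathcal C_Y(V')$. This contradicts Lemma 5.5 for the family $\{V,V'\}$.

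In particular, for each $x$ there is at most one $y$ with $x\rightsquigarrow y$.

**(b)** *Suppose that the loops $\gamma_n$ converge to $x$, and that $\gamma_n$ is detected by $\mathcal C_Y(N(y_n,1/n))$. Then a subsequence of $(y_n)$ converges to a point $y$ with $x\rightsquigarrow y$.*

Suppose no subsequence converges. Since $Y$ is complete, some subsequence is $\delta$-separated for some $\delta>0$. Along it, the balls $N(y_n,1/n)$ with $1/n<\delta/4$ form an infinite discrete family. This contradicts Lemma 5.5.

So a subsequence converges to some $y$. Every open $V\ni y$ contains infinitely many of the balls $N(y_n,1/n)$. Hence $\mathcal C_Y(V)$ detects infinitely many $\gamma_n$, and $x\rightsquigarrow y$.

**(c)** *For every $x$ there is a $y$ with $x\rightsquigarrow y$.*

Let $\mathcal J_n=\bigcup_{y\in Y}\mathcal C_Y(N(y,1/n))$. By (5), $w_Y(\mathcal J_n)=Y$. By Lemma 5.4, $w_X(\mathcal J_n)=X$. Choose a loop $\gamma_n$ in $N(x,1/n)$ detected by $\mathcal J_n$, and apply (b).

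We can therefore define $F:X\to Y$ by $x\rightsquigarrow F(x)$. By the definition and (a), for every open $V\subset Y$,
$$F^{-1}(V)\subset w_X(\mathcal C_Y(V))\subset F^{-1}(\overline V). \tag{6}$$

**(d)** *$F$ is continuous.*

Let $x_n\to x$. Choose a loop in $N(x_n,1/n)$ detected by $\mathcal C_Y(N(F(x_n),1/n))$. These loops converge to $x$. By (b), a subsequence of $(F(x_n))$ converges to $F(x)$. The same argument applies to every subsequence of $(x_n)$, so $F(x_n)\to F(x)$.

By symmetry, there is a continuous map $F':Y\to X$ satisfying the analogue of (6).

**(e)** *$F$ and $F'$ are mutually inverse.*

Suppose $y=F(x)$ and $F'(y)\ne x$. Choose an open $U\ni F'(y)$ with $x\notin\overline U$. Choose $\delta>0$ with $N(y,2\delta)\subset F'^{-1}(U)$, and put $V=\{y'\in Y:\mathrm{dist}(y,y')>\delta\}$. Then $F'^{-1}(U)\cup V=Y$ and $y\notin\overline V$.

Let $\mathcal J=\mathcal C_X(U)\cup\mathcal C_Y(V)$. By (5), (6) and their symmetric versions,
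$$w_Y(\mathcal J)\supset F'^{-1}(U)\cup V=Y,\qquad w_X(\mathcal J)\subset\overline U\cup F^{-1}(\overline V).$$
The last set does not contain $x$, which contradicts Lemma 5.4. So $F'F=\mathrm{id}_X$. By symmetry, $FF'=\mathrm{id}_Y$.

This proves Theorem C. ∎

## 6. Proof of Theorem B

**Lemma 6.1.** *Every asymptotic cone of $W$ is perforated.*

*Proof.* The group $W$ is quasi-isometric to Sol, which is $\mathbb R^3$ with the metric $e^{-2t}dx^2+e^{2t}dy^2+dt^2$. Let $P$ be a cone of Sol with scaling constants $d_n$, and let $o\in P$ be the limit of the origin. By homogeneity, it suffices to find the required map and loop in arbitrarily small neighbourhoods of $o$.

Consider the functions
$$\alpha=\tfrac12\log(x^2+e^{2t}),\qquad \beta=\tfrac12\log(y^2+e^{-2t}).$$
They satisfy $\alpha\ge t$ and $\beta\ge-t$. Their Riemannian gradients have norms
$$|\nabla\alpha|=e^{t-\alpha}\le1,\qquad|\nabla\beta|=e^{-t-\beta}\le1.$$
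Dividing $t,\alpha,\beta$ by $d_n$ and taking limits gives $1$-Lipschitz functions $h,a,b$ on $P$, with $a\ge h$ and $b\ge-h$.

The function $a$ is locally constant on $\{a>h\}$. Indeed, suppose $a-h=3\delta>0$ at $[q_n]$. For $\omega$-almost all $n$, we have $|\nabla\alpha|\le e^{-\delta d_n/2}$ on $N(q_n,\delta d_n)$. So $a$ is constant on $N([q_n],\delta)$. Similarly, $b$ is locally constant on $\{b>-h\}$.

To reach $(x,y,t)$ from the origin, move vertically to height $\alpha$ and adjust the first coordinate. Then move to height $-\beta$, adjust the second coordinate, and move to height $t$. Each horizontal move has length at most $1$. Hence on $P$,
$$\mathrm{dist}(o,\cdot)\le|a|+|a+b|+|b+h|. \tag{7}$$

Fix $r>0$ and consider the open set
$$O=\{0<h<r,\ a<r,\ b<0\}.$$
On $O$ we have $0<a<r$ and $-r<b<0$. By (7), $O\subset N(o,3r)$.

Let $q\in\overline O$ satisfy $0<h(q)<r$. If $a(q)=r$, then $a(q)>h(q)$, so $a=r$ near $q$. This is impossible, since $q\in\overline O$. Likewise $b(q)=0$ is impossible. So $q\in O$. It follows that $h\in\{0,r\}$ on the boundary of $O$. The map
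$$f=h/r\bmod1\ \text{ on }O,\qquad f=0\ \text{ outside }O$$
is therefore a continuous map $P\to\mathbb R/\mathbb Z$.

Put $R_n=e^{rd_n}$. Take the four vertical segments $-rd_n\le t\le rd_n$ over
$$(0,0),\quad(R_n,0),\quad(R_n,R_n),\quad(0,R_n),$$
and traverse them in this order, alternately upwards and downwards. Cyclically consecutive segments are joined by horizontal segments of length $1$. In the limit we get a loop $\gamma$ through $o$ of length at most $8r$.

On the first side of $\gamma$ we have $a=h$ and $b=-h$. So this side lies in $O$ exactly while $0<h<r$. On each of the other three sides, $a\ge r$ or $b\ge r$, so these sides miss $O$. Thus $\deg(f\circ\gamma)=1$. Both $\gamma$ and $O$ lie in $N(o,5r)$, and $r$ was arbitrary. ∎

**Lemma 6.2.** *For every finitely generated group $A$, every cone $X$ of $A*W$ is perforated.*

*Proof.* Let $x=[x_n]\in X$ and $\varepsilon>0$. The piece $P=\lim x_nW$ contains $x$. By Lemma 6.1, there are a loop $\gamma$ in $P\cap N(x,\varepsilon)$ and a continuous map $f:P\to\mathbb R/\mathbb Z$, vanishing outside $N(x,\varepsilon)$, with $\deg(f\circ\gamma)\ne0$.

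Let $\tilde f:P\to[0,1)$ be the function representing $f$; it need not be continuous. Let $\rho:X\to P$ be the projection from (Q3). Define
$$g(q)=\max\{0,\,1-\mathrm{dist}(q,P)/\varepsilon\}\cdot\tilde f(\rho(q))\ \bmod 1.$$

On $X\setminus P$, the map $g$ is continuous because $\rho$ is locally constant there. The distance in $\mathbb R/\mathbb Z$ from $g(q)$ to $f(\rho(q))$ is at most $\mathrm{dist}(q,P)/\varepsilon$, and $f\circ\rho$ is continuous. So $g$ is also continuous at points of $P$, and $g|_P=f$.

If $g(q)\ne0$, then $\mathrm{dist}(q,\rho(q))<\varepsilon$ and $\rho(q)\in N(x,\varepsilon)$. Thus $g$ vanishes outside $N(x,2\varepsilon)$ and has nonzero degree on $\gamma$. ∎

Cones are complete geodesic spaces, so they are connected and locally path-connected. Theorem B now follows from Lemma 6.2 and Theorem C. ∎

## 7. Proof of Theorem A

Let $D$ be the group of Theorem 4.3, let $\Lambda$ be a uniform lattice in $\mathrm{SL}_3(\mathbb R)$, and put
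$$G=D*\Lambda*W.$$
This group is finitely presented.

All three factors are wide. For $D$, this is part of Theorem 4.3. The cones of $\Lambda$ are homeomorphic to Euclidean buildings of rank two [KL], in which any two points lie in a common plane. The group $W$ is metabelian and not virtually cyclic, so it is wide by [DS, Corollary 6.14].

**Lower bounds.** Suppose that two cones of $G$ have isomorphic fundamental groups. By Theorem B they are homeomorphic, and by (Q3) a homeomorphism maps pieces onto pieces. So the isomorphism type of $\pi_1\mathrm{Con}^\omega(G,d)$ determines the unordered set of homeomorphism types of
$$\mathrm{Con}^\omega(D,d),\qquad\mathrm{Con}^\omega(\Lambda,d),\qquad\mathrm{Con}^\omega(W,d).$$

Let $\kappa$ be the number of isomorphism types of the groups $\pi_1\mathrm{Con}^\omega(G,(n))$. The cones of $D$ and $\Lambda$ with $d_n=n$ then fall into at most $3\kappa$ homeomorphism types. Theorem 4.3 gives $\kappa\ge2^{\aleph_0}$. If CH fails, (Q4) gives $\kappa\ge2^{2^{\aleph_0}}$.

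**Upper bounds.** There are at most $2^{2^{\aleph_0}}$ pairs $(\omega,d)$. This gives the upper bound when CH fails.

Under CH the upper bound is due to [KSTT]. We give the short argument, to show that it covers arbitrary scaling constants. Let $\Gamma$ be an infinite finitely generated group. Let $\Gamma_n$ be the structure on $\Gamma$ with the constant $1$ and the binary relations $\mathrm{dist}(x,y)\le qd_n$, for $q\in\mathbb Q_{>0}$.

The ultraproduct $\prod_\omega\Gamma_n$ determines the cone up to isometry. It is an $\aleph_1$-saturated structure of cardinality $2^{\aleph_0}=\aleph_1$ in a countable language. It is therefore determined up to isomorphism by its first-order theory, and there are at most $2^{\aleph_0}$ such theories. ∎

**Corollary 7.1.** *Every finitely presented group $K$ is a retract of a wide finitely presented group satisfying the conclusion of Theorem A.*

*Proof.* Replace $H$ by $H\times K$ in the proof of Theorem 4.3. The resulting group $G$ satisfies Theorem A and retracts successively onto $D$, $B$ and $K$. The cones of $G\times\mathbb Z$ are the spaces $\mathrm{Con}^\omega(G,d)\times\mathbb R$. They have no cut-points, and they have the same fundamental groups as the cones of $G$. ∎
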